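\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PK}{\PP^1(K)}
\newcommand{\PKBerk}{\mathcal{P}^1(K)}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\DBerk}{\mathcal{D}}
\newcommand{\DbarBerk}{\overline{\mathcal{D}}}
\DeclareMathOperator{\charact}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\title[A short proof of the Four Islands Theorem]
{A short proof of the non-archimedean Four Islands Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benedetto's Four Islands Theorem for
non-archimedean meromorphic functions, with the original constants and in
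all characteristics. The island is located by two extremal choices: a
smallest disk on which a certain quadratic differential is large and has
more poles than zeros, and a pole of largest residue in that disk.
The earlier islands theorem for holomorphic functions is not used.
\end{abstract}

\maketitle

Fix five Jordan domains in the Riemann sphere with disjoint closures.
Ahlfors' Five Islands Theorem \cite{Ahl} implies that every nonconstant
meromorphic function on the complex plane maps some domain bijectively onto
one of them. So does every meromorphic function on the unit disk whose
spherical derivative at the origin is large enough. Ahlfors obtained the
theorem from his theory of covering surfaces. Much later, Bergweiler
\cite{Berg} found a short proof based on Zalcman's rescaling lemma
\cite{Zal}.

Our subject is the non-archimedean counterpart of this theorem. The
following notation is fixed throughout.
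\begin{tabbing}
\hspace{0.4in} \= $D(b,r)$, $\Dbar(b,r)$ \quad \= \kill
\> $K$ \> an algebraically closed field, complete for a nontrivial \\
\> \> non-archimedean absolute value $|\cdot|$ \\
\> $p\geq 0$ \> the characteristic of the residue field of $K$ \\
\> $D(b,r)$, $\Dbar(b,r)$ \> the disks $|z-b|<r$ and $|z-b|\leq r$ in $K$,
  for real $r>0$ \\
\> $\PKBerk$ \> the Berkovich projective line over $K$
\end{tabbing}
Benedetto proved a two islands theorem for holomorphic functions over $K$ in
\cite{Ben1}, and then the following theorem for meromorphic functions in
\cite{Ben2}. See Cherry's lectures \cite{Che} for an introduction to these
results and to the related Nevanlinna theory.

\begin{mthm}
{\rm (Benedetto's Four Islands Theorem)}
Consider pairwise disjoint open disks $U_1,\dots,U_4\subseteq\PK$ and a point
$\nu_1\in\PKBerk$ such that each component of $\PKBerk\setminus\{\nu_1\}$
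meets at most two of them. There are explicit constants $C_1,C_2$,
determined by these data, for which the following holds. If $f$ is
meromorphic on $D(0,1)$, if $f^{\#}(0)>C_1$, and if $L(f,\nu)\geq C_2$ at
each preimage $\nu$ of $\nu_1$, then $f$ maps some open disk bijectively
onto one of the $U_i$.
\end{mthm}

The spherical derivative $f^{\#}$ and the boundary length $L$ are defined in
Section~\ref{sect:berk}. The constants are given in Theorem~\ref{thm:main},
which is \cite[Theorem~5.2]{Ben2}. (Numbered references to \cite{Ben2} follow
the arXiv version of July 2004.)

The only earlier proof we know is that of \cite{Ben2}. It searches for a disk
and a center such that an inequality between counting functions holds on
\emph{every} concentric subdisk, along with three further conditions. The
search is an iteration which repeatedly changes both center and radius. It
rests on a lemma for choosing centers and on four lemmas about separation and
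fibers in Berkovich space. Once the iteration is shown to stop, the size of
the island is estimated by appeal to the argument of
\cite[pp.~613--615]{Ben1}.

We replace all of this by two choices, each made once. Move points of the four
disks to $0,\alpha,1,\infty$, and put
$$Q=\frac{(f')^2}{f(f-\alpha)(f-1)}.$$
First we take a smallest disk on which $Q\,dz^2$ is large and $Q$ has more
poles than zeros. Minimality yields an open disk in which the excess of poles
is \emph{exactly one}. Because one is odd, $f$ takes just one of the four
values on that disk. Second, we take a pole of $Q$ in this disk whose residue
is largest. A partial fraction expansion then gives the single inequality
\eqref{eq:key}, from which the size of the island can be read off in every
characteristic.

No result of \cite{Ben1} or \cite{Ben2} is used, but several ideas come from
those papers. The normalization, the function $G$ of
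Section~\ref{sect:disk}, and the use of the sign and parity of the excess of
poles are all in \cite{Ben2}. The constant $E_p$ comes from \cite{Ben1}, and
we claim no novelty for the summation that produces it. Our contribution is
the pair of choices just described. Rescaling at an extremal point is of
course the idea behind \cite{Zal} and \cite{Berg}; Rodr\'iguez V\'azquez
\cite{Rod} has adapted Zalcman's lemma to non-archimedean fields for another
purpose. Our comparison of the coefficients of a series with those of its
derivative is the one used for Robert's $p$-adic Rolle theorem
\cite{Rob,Fab}.

Sections~\ref{sect:merom} and~\ref{sect:berk} list the standard facts we need
and free the hypotheses from the choice of coordinate. The first choice is
made in Section~\ref{sect:disk}. Section~\ref{sect:thm} contains the second
choice and the proof of the theorem, and Section~\ref{sect:ex} gives an
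example.

\section{Norms, zeros, and poles}
\label{sect:merom}

A function on a disk is \emph{holomorphic} if it is given by one power series
converging on the whole disk, and \emph{meromorphic} if it is a quotient of
two holomorphic functions. An open (or closed) disk in $\PK$ is the image of
an open (or closed) disk in $K$ under an element of $\PGL(2,K)$. Zeros, poles,
and preimages are counted with multiplicity.

For $h=\sum c_j(z-b)^j$, the norm attached to $\Dbar(b,r)$ is
$$\|h\|_{\nu(b,r)}=\max_j |c_j|r^j=\sup\{|h(z)| : z\in\Dbar(b,r)\}.$$
It is multiplicative and ultrametric, so it extends to meromorphic functions.
The following facts belong to the theory of Newton polygons; see
\cite[Chapter~6]{Rob} or \cite{Che}. In them, $h\neq0$ is meromorphic on an
open disk about $b$ of radius greater than $r$.

\begin{enumerate}
\item[(N1)] The function $h$ has finitely many zeros and poles in
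$\Dbar(b,r)$. As a function of $\log r$, the quantity $\log\|h\|_{\nu(b,r)}$
is continuous and piecewise linear. Its right-hand slope is the number of
zeros minus the number of poles in $\Dbar(b,r)$. For holomorphic $h$, this
slope is the largest $n$ with $|c_n|r^n=\|h\|_{\nu(b,r)}$. In particular, a
holomorphic function without zeros has constant absolute value.

\item[(N2)] On an annulus $r_1<|z-b|<r_2$ free of poles, $h$ is a Laurent
series $\sum c_j(z-b)^j$, and $\|h\|_{\nu(b,r)}=\max|c_j|r^j$ for
$r_1<r<r_2$. By termwise differentiation and continuity,
$\|h'/h\|_{\nu(b,r)}\leq 1/r$ for every $r$.

\item[(N3)] The function $h$ is holomorphic on any disk free of poles. If $h$
is nonconstant and has no pole in $D(b,r)$, then $h(D(b,r))$ is an open disk,
all of whose points have the same finite number of preimages in $D(b,r)$.
\end{enumerate}

\section{The Berkovich line and the spherical derivative}
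\label{sect:berk}

We write $\DBerk(b,R)$ and $\DbarBerk(b,R)$ for the open and closed Berkovich
disks. The norms $\nu(y,r)$ are the Berkovich points of types~II and~III.
We need only three basic facts about these spaces; see \cite{Berk,BR}.

\begin{enumerate}
\item[(B1)] Berkovich disks are connected. The point $\nu(y,r)$ lies in
$\DbarBerk(b,R)$ exactly when $\max\{|y-b|,r\}\leq R$, and in $\DBerk(b,R)$
exactly when this inequality is strict.

\item[(B2)] Only points of the form $\nu(a,\rho)$ disconnect $\PKBerk$. The
components of $\PKBerk\setminus\{\nu(a,\rho)\}$ meet $\PK$ in the disks
$D(y,\rho)$ with $|y-a|\leq\rho$, and in $\PK\setminus\Dbar(a,\rho)$.

\item[(B3)] A nonconstant meromorphic function $f$ on $D(0,1)$ extends to a
continuous map $f_*:\DBerk(0,1)\to\PKBerk$ which preserves the types of
points and is compatible with composition. If $f_*(\nu)=\nu(a,\rho)$, then
$\|f-w\|_\nu=\max\{\rho,|a-w|\}$ for all $w\in K$.
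\end{enumerate}

The \emph{spherical radius} of $\nu(a,\rho)$ is
$r(\nu(a,\rho))=\rho/\max\{1,\rho,|a|\}^2$. Inside $\DBerk(0,1)$ it is just
$\rho$. For $\nu\in\DBerk(0,1)$ of type II or III, set
$$f^{\#}(\nu)=\frac{\|f'\|_\nu}{\max\{1,\|f\|_\nu\}^2},
\qquad L(f,\nu)=r(\nu)f^{\#}(\nu).$$
The usual spherical derivative at the origin is
$f^{\#}(0)=\lim_{r\to0}f^{\#}(\nu(0,r))$, whether or not $0$ is a pole.

It is convenient to measure the derivative from a given point
$\nu_1=\nu(a,\rho)$ rather than from $\nu(0,1)$. We therefore define
$$f^{\flat}(\nu)=\frac{\rho\,\|f'\|_\nu}{\max\{\rho,\|f-a\|_\nu\}^2},
\qquad f^{\flat}(0)=\lim_{r\to0}f^{\flat}(\nu(0,r)).$$
These quantities do not depend on the choice of the center $a$.

\begin{lemma}
\label{lem:flat}
Let $f$ be nonconstant and meromorphic on $D(0,1)$.
\begin{enumerate}
\item[a.] We have $f^{\flat}\geq r(\nu_1)f^{\#}$. If $f_*(\nu)=\nu_1$, then
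$r(\nu)f^{\flat}(\nu)=L(f,\nu)/r(\nu_1)$.
\item[b.] For $\eta\in\PGL(2,K)$, replacing $(f,\nu_1)$ by
$(\eta\circ f,\eta_*(\nu_1))$ does not change $f^{\flat}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $\nu$. Let $m=\max\{1,\rho,|a|\}$. Then
$\max\{\rho,\|f-a\|\}\leq m\max\{1,\|f\|\}$. If $f_*(\nu)=\nu_1$, then
$\|f-a\|=\rho$ and $\max\{1,\|f\|\}=m$. These relations give (a).

Part (b) is clear for affine maps, so let $\eta(w)=1/w$. If $|a|\leq\rho$,
take $a=0$; then $\eta_*(\nu_1)=\nu(0,1/\rho)$, and substitution gives the
claim. If $|a|>\rho$, then $\eta_*(\nu_1)=\nu(1/a,\rho/|a|^2)$, and the new
value of $f^{\flat}$ is
$$\frac{\rho\,\|f'\|}{\max\{\rho\|f\|/|a|,\ \|f-a\|\}^2}.$$
When $\|f-a\|<|a|$ we have $\|f\|=|a|$. Otherwise the old and new maxima both
equal $\|f-a\|$. In either case the value is unchanged.
\end{proof}

\section{A smallest disk}
\label{sect:disk}

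Let $Q\neq0$ be meromorphic on $D(0,1)$, and fix $c>0$. For disks
$D\subseteq D(0,1)$ and $\Dbar(b,r)\subseteq D(0,1)$ of radius less than $1$,
define
\begin{align*}
e(D)&=\#\{\text{poles of $Q$ in $D$}\}-\#\{\text{zeros of $Q$ in $D$}\},\\
G(b,r)&=r^2\|Q\|_{\nu(b,r)}.
\end{align*}
Thus $G$ is the size of the quadratic differential $Q\,dz^2$. By (N1), the
right-hand slope of $\log G(b,r)$ against $\log r$ is $2-e(\Dbar(b,r))$.
Call the closed disk $\Dbar(b,r)$ \emph{positive} if $e(\Dbar(b,r))>0$, and
\emph{heavy} if $G(b,r)\geq c$.

\begin{lemma}
\label{lem:disk}
Suppose that all poles of $Q$ are simple, and that some positive disk $B_0$
contains a heavy disk. Then $B_0$ contains an open disk $D=D(b,R)$ such that
$e(D)=1$, $G(b,R)\geq c$, and $D$ contains no heavy disk of radius less
than $R$.
\end{lemma}

\begin{proof}
If a heavy disk lies in a positive disk, enlarge it until it first becomes
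positive. Up to that moment $\log G$ has slope at least $2$, so the disk stays
heavy. Hence
\begin{equation}
\label{eq:enlarge}
\begin{gathered}
\text{a positive disk which contains a heavy disk}\\
\text{contains a disk which is both positive and heavy.}
\end{gathered}
\end{equation}

Among the disks in $B_0$ that are both positive and heavy, let $B$ be one of
least radius $R$. The minimum exists. Indeed, each such disk is centered at
one of the finitely many poles $x\in B_0$; both $G(x,r)$ and $e(\Dbar(x,r))$
are right-continuous in $r$; and $G(x,r)\to0$ as $r\to0$ because the pole is
simple.

Since $B$ is a disjoint union of open disks of radius $R$, one of them,
$D=D(b,R)$, has $e(D)\geq1$. For all $r<R$ close to $R$ we have
$e(\Dbar(b,r))=e(D)$, so $\Dbar(b,r)$ is positive. By \eqref{eq:enlarge} and
the minimality of $R$, it contains no heavy disk. This proves the last
assertion. It also shows that, for these $r$,
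$$(r/R)^{2-e(D)}\,G(b,R)=G(b,r)<c\leq G(b,R).$$
Therefore $e(D)<2$, and so $e(D)=1$.
\end{proof}

\section{The Four Islands Theorem}
\label{sect:thm}

The constant $C_2$ involves the following invariant from \cite{Ben2}.

\begin{defin}
\label{def:rad}
Let $U_1,\dots,U_4\subseteq\PK$ be pairwise disjoint open disks, and pick
$a_i\in U_i$. For each $i$, take $\eta_i\in\PGL(2,K)$ sending $a_i$ to $0$ and
some other $a_j$ to $\infty$. Write $\eta_i(U_i)=D(0,r_i)$, and put
$s_i=r_i/\min_{j\neq i}|\eta_i(a_j)|$. The \emph{Ahlfors radius} of the four
disks is $s=\max_i s_i\in(0,1]$.
\end{defin}

In other words, $s_i$ is the radius of $U_i$ in a coordinate in which the
largest disk containing $U_i$ and missing the other three is $D(0,1)$.
Automorphisms of $D(0,1)$ are isometries, so $s_i$ does not depend on any of
the choices.

\begin{thm}
\label{thm:main}
{\rm (Benedetto)}
Let $U_1,\dots,U_4\subseteq\PK$ be pairwise disjoint open disks with Ahlfors
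radius $s$. Let $\nu_1\in\PKBerk$, and suppose that each component of
$\PKBerk\setminus\{\nu_1\}$ meets at most two of the $U_i$. Put
$$\mu=\begin{cases}
0 & \text{if } p=0,\\
s^{1/2} & \text{if } p=2,\\
\min\bigl\{s^{\frac12-\frac1{2p}},\ |p|^{-E_p}s^{1/2}\bigr\}
 & \text{if } p\geq3,
\end{cases}
\qquad\text{where}\quad E_p=\sum_{j=1}^{\infty}\frac1{p^j-1}.$$
Suppose that $f$ is meromorphic on $D(0,1)$ and satisfies
\begin{enumerate}
\item[a.] $f^{\#}(0)>C_1:=1/r(\nu_1)$, and
\item[b.] $L(f,\nu)\geq C_2:=\mu\, r(\nu_1)$ whenever $\nu\in\DBerk(0,1)$ and
$f_*(\nu)=\nu_1$.
\end{enumerate}
Then $f$ maps some open disk $U\subseteq D(0,1)$ bijectively onto one of
$U_1,\dots,U_4$.
\end{thm}

\begin{remarks}
1. The point $\nu_1$ disconnects $\PKBerk$, so it has type II or III and
$r(\nu_1)$ is defined.

2. If $\charact K=p>0$, then $|p|=0$, and $|p|^{-E_p}$ is read as $+\infty$.
\end{remarks}

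The next lemma makes the second of our two choices. The function $Q$ will have
the form $(u')^2/u$, up to a unit, on the disk provided by
Lemma~\ref{lem:disk}.

\begin{lemma}
\label{lem:residue}
Let $D=D(b,R)$, and let $u:D\to D(0,1)$ be a holomorphic function such that
$u$ and $u'$ have finitely many zeros. Suppose that $(u')^2/u$ has exactly one
more pole than it has zeros in $D$, and that
$$\lim_{r\nearrow R} r^2\bigl\|(u')^2/u\bigr\|_{\nu(b,r)}\geq c>0.$$
Put $\tau=c$ if $p\in\{0,2\}$, and $\tau=\max\{c^{p/(p-1)},|p|^{2E_p}c\}$ if
$p\geq3$. Then for each $\sigma\in(0,\tau]$, the function $u$ maps some open
disk in $D$ bijectively onto $D(0,\sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:residue}]
The poles of $(u')^2/u$ are the simple zeros $x_1,\dots,x_\ell$ of $u$. They
are simple poles, with residues $u'(x_i)$. Factor $(u')^2/u=vS$, where $S$ is
a rational function whose finite zeros and poles all lie in $D$, and $v$ is
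holomorphic without zeros. By (N1) we may arrange that $|v|=1$ on $D$. Since
the poles outnumber the zeros, $S$ vanishes at $\infty$. Hence
$$S=\sum_{i=1}^{\ell}\frac{\gamma_i}{z-x_i},
\qquad |\gamma_i|=|u'(x_i)|.$$

Choose $i$ with $|u'(x_i)|$ largest. Affine changes of the variable $z$ affect
neither the hypotheses nor the conclusion, so we may assume that $b=x_i=0$ and
$u'(0)=1$. Write $\|\cdot\|_r$ for $\|\cdot\|_{\nu(0,r)}$. For every $j$ we now
have $|\gamma_j|\leq1$ and $\|z-x_j\|_r\geq r$, and therefore
\begin{equation}
\label{eq:pf}
\|u'\|_r^2/\|u\|_r=\|S\|_r\leq 1/r \qquad (0<r<R).
\end{equation}
Letting $r\nearrow R$ shows that $R\geq c$.

Write $u=z+\sum_{j\geq2}c_jz^j$. Let $n=n(r)\geq 1$ be the number of zeros of
$u$ in $\Dbar(0,r)$, and let $M(r)=\|u\|_r/r$. By (N1), $\log M$ has slope
$n-1$ against $\log r$, and the term of degree $n$ attains the norm of $u$.
Differentiating that term gives $r\|u'\|_r\geq|n|\,\|u\|_r$, where $|n|$ is
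the absolute value of $n$ in $K$. So \eqref{eq:pf} implies
\begin{equation}
\label{eq:key}
|n(r)|^2\,M(r)\leq1 \qquad (0<r<R).
\end{equation}

The function $M$ is nondecreasing and equals $1$ near $0$. Let
$t=\sup\{r<R: M(r)=1\}$. Then $|c_j|t^{j-1}\leq1$ for all $j\geq 2$. For
$\sigma\leq t$ and $|w|<\sigma$, it follows from (N1) that $u-w$ has exactly
one zero in $D(0,\sigma)$; thus $u$ maps $D(0,\sigma)$ bijectively onto
itself. It remains to prove that $t\geq\tau$.

Suppose that $p\in\{0,2\}$. By hypothesis, the number of zeros of $u$ in $D$
is one more than twice the number of zeros of $u'$. So for $r$ near $R$ the
integer $n(r)$ is odd, and $|n(r)|=1$. By \eqref{eq:key}, $M(r)=1$. Hence
$t=R\geq c$.

Suppose that $p\geq3$. For $t<r<R$ we have $M(r)>1$, so $p$ divides $n(r)$ by
\eqref{eq:key}. In particular $n(r)\geq p$, and
$$1\geq\lim_{r\nearrow R}\|u\|_r\geq t\,(R/t)^p.$$
This also holds if $t=R$. It gives $t\geq R^{p/(p-1)}\geq c^{p/(p-1)}$.

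For the other bound we may assume that $|p|\neq0$. Put $\theta=|p|^{-2}$, and
divide $(t,R)$ into the intervals on which $\theta^{j-1}<M(r)\leq\theta^{j}$,
for $j\geq1$. On the $j$-th interval, \eqref{eq:key} shows that $p^j$ divides
$n(r)$, so $\log M$ has slope at least $p^j-1$. The logarithmic length of that
interval is therefore at most $(\log\theta)/(p^j-1)$. Summing over $j$ gives
$R/t\leq\theta^{E_p}$, so $t\geq|p|^{2E_p}c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), $f'$ is not identically zero. By Lemma~\ref{lem:flat}, the hypotheses
imply
\begin{equation}
\label{eq:hyp}
f^{\flat}(0)>1,\qquad\text{and}\qquad
r(\nu)f^{\flat}(\nu)\geq\mu\ \text{ whenever } f_*(\nu)=\nu_1,
\end{equation}
and these conditions survive any change of coordinate on the target. We use
only \eqref{eq:hyp} from now on. Put $c=\mu^2$ if $p>0$, and $c=1$ if $p=0$.
In every case the number $\tau$ of Lemma~\ref{lem:residue} satisfies
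$\tau\geq s$, by the definition of $\mu$.

Pick $a_i\in U_i$. Number the disks so that neither $a_1$ nor $a_2$ shares a
component of $\PKBerk\setminus\{\nu_1\}$ with $a_3$ or $a_4$, and choose the
coordinate so that $(a_1,a_2,a_3,a_4)=(0,\alpha,1,\infty)$. By (B2),
$$\nu_1=\nu(0,\rho),\qquad 0<|\alpha|\leq\rho\leq1,\qquad|1-\alpha|=1.$$
We use the terminology of Section~\ref{sect:disk} for the constant $c$ and the
function
\begin{equation}
\label{eq:Q}
Q=\frac{(f')^2}{f(f-\alpha)(f-1)}
=\frac1{1-\alpha}\cdot\frac{f'}{f}
\left(\frac{f'}{f-1}-\frac{f'}{f-\alpha}\right).
\end{equation}
(The second expression is the familiar device from the proof of Nevanlinna's
Second Main Theorem.) Where $f$ takes one of the values $a_i$ with
multiplicity $m$, the order of $Q$ is at least $m-2$, and $Q$ has no poles
elsewhere. So all poles of $Q$ are simple.

\smallskip
\emph{Step 1: If $f_*(\nu(y,r))=\nu_1$, then $\Dbar(y,r)$ is heavy.}
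Write $\nu=\nu(y,r)$. By (B3), $\|f\|_\nu=\|f-\alpha\|_\nu=\rho$ and
$\|f-1\|_\nu=1$. Therefore
$$G(y,r)=\bigl(r\|f'\|_\nu/\rho\bigr)^2=\bigl(rf^{\flat}(\nu)\bigr)^2.$$
For $p>0$ this is at least $c$ by \eqref{eq:hyp}. For $p=0$, expand
$f=\sum c_j(z-y)^j$ on a thin annulus $r<|z-y|<r+\varepsilon$. Since $|j|=1$
for all $j\neq0$, (N2) and continuity give $r\|f'\|_\nu=\|f-c_0\|_\nu$, which
is at least $\rho$ by (B3). So $G(y,r)\geq1=c$.

\smallskip
\emph{Step 2: Some positive disk contains a heavy disk.}
For $\nu=\nu(0,r)$ we have
\begin{equation}
\label{eq:bounds}
f^{\flat}(\nu)^2\leq\|Q\|_\nu\leq r^{-2}.
\end{equation}
The upper bound follows from \eqref{eq:Q} and (N2). For the lower bound, put
$T=\max\{\rho,\|f\|_\nu\}$, and note that $\|f\|_\nu\leq T$,
$\|f-\alpha\|_\nu\leq T$, and $\|f-1\|_\nu\leq T/\rho\leq(T/\rho)^2$.

Fix $\lambda$ with $1<\lambda<f^{\flat}(0)^2$. By \eqref{eq:bounds},
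$\|Q\|_{\nu(0,r)}$ is greater than $\lambda$ for $r$ near $0$ and less than
$\lambda$ for $r$ near $1$. Let $R_0<1$ be the largest radius at which it
equals $\lambda$. Its right-hand slope there is negative, so
$B_0=\Dbar(0,R_0)$ is positive. Also, \eqref{eq:bounds} gives
$f^{\flat}(\nu(0,R_0))<f^{\flat}(0)$.

Suppose that $\DbarBerk(0,R_0)$ contained no preimage of $\nu_1$. By
connectedness, either $|f|\leq\rho$ throughout $B_0$, or $|f|>\rho$ throughout
$B_0$. In the first case $f$ is holomorphic on $B_0$, and there
$f^{\flat}=\|f'\|/\rho$. In the second, $1/f$ is holomorphic on $B_0$, and
there $f^{\flat}=\rho\|(1/f)'\|$. Either way $f^{\flat}(\nu(0,r))$ would be
nondecreasing on $(0,R_0]$, a contradiction. So $B_0$ contains a heavy disk,
by Step~1.

\smallskip
\emph{Step 3: Parity.}
Let $D=D(b,R)$ be the disk given by Lemma~\ref{lem:disk}. By Step~1,
$\DBerk(b,R)$ contains no preimage of $\nu_1$. Hence $f(D)$ lies in one
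component of $\PKBerk\setminus\{\nu_1\}$, and the number $N$ of points $a_i$
in $f(D)$ is at most $2$. Applying (N3) after moving an omitted value to
$\infty$, we see that $f(D)$ is a disk, each point of which has the same
number $d$ of preimages in $D$. The numerator of $Q$ is a square. Its
denominator has a zero of order $m$ wherever $f$ takes the value $0$,
$\alpha$, or $1$ with multiplicity $m$, and a pole of order $3m$ at each pole
of $f$ of order $m$. Thus
$$1=e(D)\equiv Nd\pmod 2.$$
It follows that $N=1$: the disk $f(D)$ contains exactly one of the four
points, say $a_i$.

\smallskip
\emph{Step 4: The island.}
Define $u=\eta_i\circ f$ as in the following table, which also expresses $Q$
in terms of $u$.
$$\begin{array}{c|c|c}
a_i & u & (u')^2/(uQ)\\ \hline
0 & f/\alpha & (u-1)(\alpha u-1)\\
\alpha & (f-\alpha)/\alpha & (u+1)(\alpha u+\alpha-1)\\
1 & f-1 & (u+1)(u+1-\alpha)\\
\infty & 1/f & (u-1)(\alpha u-1)
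\end{array}$$
In each row $\eta_i$ sends $a_i$ to $0$ and another $a_j$ to $\infty$, and
$\min_{j\neq i}|\eta_i(a_j)|=1$. So $\eta_i(U_i)=D(0,s_i)$, and
$u(D)\subseteq D(0,1)$ by Step~3. The entry in the last column is then
holomorphic on $D$ with absolute value $1$. Consequently $(u')^2/u$ has the
same zeros and poles in $D$ as $Q$, and the same norm at $\nu(b,r)$ for $r<R$.
Moreover $u$ and $u'$ have finitely many zeros in $D$, since they are nonzero
meromorphic functions on $D(0,1)$ and $R<1$.

Because $e(D)=1$ and $G(b,R)\geq c$, Lemma~\ref{lem:residue} applies. As
$s_i\leq s\leq\tau$, it provides an open disk $U\subseteq D$ which $u$ maps
bijectively onto $D(0,s_i)$. That is, $f$ maps $U$ bijectively onto $U_i$.
\end{proof}

\section{An example}
\label{sect:ex}

The Latt\`es maps of \cite[Section~6]{Ben2} account for the first term
$1/(p-1)$ of the series $E_p$, which is also the exponent in the $p$-adic Rolle
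theorem. One might hope that the later terms could be dropped from
Lemma~\ref{lem:residue}. The following polynomial shows that they cannot.

\begin{example}
Let $\charact K=0$ and $p=3$. Put $R=|3|^{-1/4}$, choose $\beta\in K$ with
$0<|\beta|\leq R^{-9}$, and define $u:D(0,R)\to D(0,1)$ by
$$u=\beta(z^9-3z^5+2z^3)=\beta z^3(z^2-1)^2(z^2+2).$$
Then
$$\frac{(u')^2}{u}=\frac{9\beta z}{z^2+2}\,(3z^4+3z^2-2)^2,$$
and the last factor has absolute value $1$ on $D(0,R)$. So
Lemma~\ref{lem:residue} applies with $c=|9\beta|R=|\beta|\,|3|^{7/4}$.

An open disk mapped bijectively onto $D(0,\sigma)$ must contain a simple zero
$x=\pm\sqrt{-2}$ and no other zero. Since $x^2-1=-3$, its radius is at most
$|3|$. Since $u'(x)=72\beta$, we obtain
$$\sigma\leq|\beta|\,|3|^3=|3|^{2(\frac12+\frac18)}\,c.$$
Thus $E_3$ cannot be replaced in Lemma~\ref{lem:residue} by any number smaller
than the sum of its first two terms.
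\end{example}

The example concerns only the lemma. It does not decide whether the factor
$|p|^{-E_p}$ in Theorem~\ref{thm:main} is best possible.

\end{document}
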